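\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\tr}{tr}

\title{Common Divisors of Values of Hilbert Class Polynomials:\\ The Modular Ailon--Rudnick Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_D$ be the Hilbert class polynomial of discriminant $D$, and let $a,b\in\Q$ be the $j$-invariants of two non-isogenous elliptic curves without complex multiplication. We show that $H_D(a)$ and $H_D(b)$ are coprime away from the supersingular primes for more than $57\%$ of all $D$, in the sense of logarithmic density. This is a modular analogue of a conjecture of Ailon and Rudnick. We also bound the full greatest common divisor on average over fundamental discriminants. The order of this bound is optimal whenever the curves have a common supersingular prime. All results are unconditional.
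\end{abstract}

\section{Introduction}

Let $K\subset\bar\Q$ be a number field of degree $n$. For a prime $\p$ of $K$ we write $p$ for its residue characteristic, $\Nm\p$ for its norm and $\ord_\p$ for its normalized valuation. We say that $\p$ divides $x\in K^\times$ if $\ord_\p x>0$. With $h$ the absolute logarithmic height, the product formula gives
\begin{equation}\label{eq:product}
 \sum_{\p\mid x}\ord_\p(x)\log\Nm\p\le n\,h(x).
\end{equation}

A \emph{discriminant} is a negative integer $D\equiv0,1\pmod 4$. The Hilbert class polynomial $H_D\in\Z[T]$ is the monic polynomial whose roots are the singular moduli of discriminant $D$. Densities are taken relative to the set of all discriminants. Thus the lower and upper \emph{logarithmic densities} of a set $\mathcal A$ are the lower and upper limits of
\[
 \frac{2}{\log Y}\sum_{D\in\mathcal A,\ |D|\le Y}\frac1{|D|}\qquad(Y\to\infty).
\]

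For multiplicatively independent integers $a,b\ge2$, Ailon and Rudnick \cite{AR} conjectured that $\gcd(a^k-1,b^k-1)$ equals its unavoidable factor $\gcd(a-1,b-1)$ for infinitely many $k$. Bugeaud, Corvaja and Zannier \cite{BCZ} proved that the logarithm of this gcd is $o(k)$. Campagna and Dill \cite{CD} began the study of such questions with singular moduli in place of roots of unity, that is, with $H_D(T)$ in place of $T^k-1$. They obtained an upper bound for the gcd over complex function fields. Over number fields they obtained a lower bound, which we recall below. We know of no earlier non-trivial upper bound or coprimality result over number fields.

Throughout the paper we fix $a,b\in K$ and make the following assumption.
\begin{quote}
\emph{The elliptic curves with $j$-invariants $a$ and $b$ do not have complex multiplication and are not isogenous over $\bar\Q$.}
\end{quote}
We put
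\[
 \g_D=\prod_{\p\mid H_D(a),\ \p\mid H_D(b)}\p^{\min\{\ord_\p H_D(a),\,\ord_\p H_D(b)\}}.
\]
At a prime dividing $\g_D$, both $a$ and $b$ are integral. Their reductions are both ordinary if $p$ splits in $\Q(\sqrt D)$, and both supersingular otherwise. We call the prime \emph{ordinary} or \emph{supersingular} accordingly, and we write $\g_D^{\rm ord}$ for the ordinary part of $\g_D$. A prime $\p\mid\g_D$ is \emph{new} for $D$ if, for at least one $x\in\{a,b\}$, it divides no $H_{D'}(x)$ with $|D'|<|D|$.

The supersingular primes are the unavoidable factors in this problem. Suppose that $a$ and $b$ are both supersingular at $\p$. By an equidistribution theorem of Michel \cite{Mic}, we then have
\begin{equation}\label{eq:michel}
 \ord_\p\g_D\gg_\p\deg H_D
\end{equation}
for all large fundamental $D$ such that $p$ is inert in $\Q(\sqrt D)$. This is the source of the lower bound in \cite{CD}. Two curves over $\Q$ are expected to have infinitely many common supersingular primes \cite{FM}. If they do, then $\g_D\ne(1)$ for almost all fundamental $D$. The modular Ailon--Rudnick problem is therefore to avoid all the other primes. Put
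\[
 \kappa=\frac1{3L(2,\chi_{-3})}=0.4266\ldots,
\]
where $\chi_{-3}$ is the non-trivial character modulo $3$. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume $n\le2$. The set of discriminants $D$ for which $\g_D$ has no ordinary prime factor and no new prime factor has positive lower natural density. Its lower logarithmic density is at least $1-\kappa n$.
\end{theorem}

For $K=\Q$ the bound is $0.573\ldots$. The fundamental discriminants have density $6/\pi^2$, and $1-\kappa\pi^2/6>0.29$. So for more than $29\%$ of all imaginary quadratic fields, counted logarithmically, there is no prime at which both reductions have the maximal order of that field as their endomorphism ring.

We do not prove that $\g_D=(1)$ infinitely often, and our proof of coprimality stops at degree $2$ because $3\kappa>1$. In arbitrary degree we show that the ordinary part usually has polynomial size.

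\begin{theorem}\label{thm:poly}
Let $n$ be arbitrary and let $A>0$. The set of discriminants $D$ with $\Nm\g_D^{\rm ord}\ge|D|^A$ has upper logarithmic density at most $\kappa n/A$.
\end{theorem}

Over $\Q$ we can also control the supersingular part. For a finite set $S$ of primes, possibly empty, let $G_{D,S}$ be the positive generator of the prime-to-$S$ part of $\g_D$. Let $\Sigma_S$ be the sum of $(\log p)/p$ over the primes $p\notin S$ at which $a$ and $b$ are both supersingular.

\begin{theorem}\label{thm:average}
Let $K=\Q$. Then $\Sigma_S$ is finite, and there is an absolute constant $C$ such that
\[
 \sum_{\substack{D\text{ fundamental}\\ |D|\le Y}}\log G_{D,S}\le C\,\Sigma_S\,Y^{3/2}+O_{a,b}\bigl(Y^{11/8}\log Y\bigr).
\]
\end{theorem}

The sum of $\deg H_D$ over the same range has order $Y^{3/2}$. Hence the logarithm of the gcd is $O(\deg H_D)$ on average. By \eqref{eq:michel}, this order is attained as soon as there is a common supersingular prime. Given $\varepsilon>0$, we can remove finitely many primes and obtain the bound $\varepsilon\deg H_D$ on average, which is the analogue of \cite{BCZ}.

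The proofs compare the height of the modular polynomial $\Phi_N$, computed by Cohen \cite{Coh} and Autissier \cite{Aut}, with its local contributions at $(a,b)$. Charles \cite{Cha} made such a comparison to show that two elliptic curves have infinitely many isogenous reductions. He bounds the local terms from above, while we bound them from below. Counting primes through the short relations they satisfy is also a familiar device in algebraic groups; see \cite{Mat}. In the modular setting, the resulting upper bound for the number of bad discriminants has the same order as the number of all discriminants. Theorem \ref{thm:main} then depends on the leading constant, which we obtain from the extremal property of the hexagonal lattice.

\section{Isogenies between singular moduli}

Recall that $\Phi_N\in\Z[U,V]$ has degree $\psi(N)=N\prod_{\ell\mid N}(1+1/\ell)$ in each variable. It vanishes exactly at the pairs of $j$-invariants linked by a cyclic isogeny of degree $N$. Our assumption gives $\Phi_N(a,b)\ne0$ for all $N\ge1$. In this section we show that a prime factor of $\g_D$ divides many of these numbers.

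Let $z,z'$ be roots of $H_D$, not necessarily distinct. The corresponding curves are $E_z=\C/\mathfrak a$ and $E_{z'}=\C/\mathfrak a'$, with invertible ideals $\mathfrak a,\mathfrak a'$ of the order of discriminant $D$. We have $\Hom(E_z,E_{z'})=\mathfrak a'\mathfrak a^{-1}$, and the degree of $\lambda$ is $\Nm(\lambda)/\Nm(\mathfrak a'\mathfrak a^{-1})$. So the degree is a positive definite integral binary quadratic form $Q$ of discriminant $D$. Let $r_Q(N)$ be the number of pairs $\pm\lambda$ of primitive vectors with $Q(\lambda)=N$.

\begin{lem}\label{lem:mult}
Assume $D<-4$. Let $\p$ be a prime at which $a$ and $b$ are integral, and let $v$ be an extension of $\ord_\p$ to $\bar\Q$. Then for all $N\ge1$ we have
\[
 \ord_\p\Phi_N(a,b)\ge r_Q(N)\min\{v(a-z),v(b-z')\}.
\]
\end{lem}

\begin{proof}
An isogeny is cyclic if and only if it is a primitive vector. The only automorphisms of $E_{z'}$ are $\pm1$. Hence $r_Q(N)$ is the number of cyclic subgroups of $E_z$ of order $N$ with quotient isomorphic to $E_{z'}$. We have
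\[
 \Phi_N(j(\tau),j(\tau'))=\pm\prod_{M}\bigl(j(\tau')-j(M\tau)\bigr),
\]
where $M$ runs over the primitive integer matrices of determinant $N$ modulo left multiplication by $\mathrm{SL}_2(\Z)$. These classes correspond to the cyclic subgroups of order $N$. So $r_Q(N)$ of the factors vanish at a point $(\tau,\tau')$ above $(z,z')$.

Since $z,z'\notin\{0,1728\}$, the functions $j(\tau)$ and $j(\tau')$ are local coordinates at that point. Therefore every monomial of $\Phi_N(z+U,z'+V)$ has total degree at least $r_Q(N)$. The coefficients are algebraic integers, and the claim follows on substituting $U=a-z$ and $V=b-z'$.
\end{proof}

We have no information on the class of $Q$, so we need an estimate that holds for every form. We use the following theorem of Rankin \cite{Ran}; see also \cite{Mon}.

\begin{theorem}\label{thm:rankin}
Let $s\ge3/2$. Among the positive definite binary quadratic forms $Q$, the quantity
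$|\operatorname{disc}Q|^{s/2}\sum_{\lambda\in\Z^2\setminus\{0\}}Q(\lambda)^{-s}$
is minimal for $Q=x^2+xy+y^2$.
\end{theorem}

The minimum equals $3^{s/2}\cdot6\,\zeta(s)L(s,\chi_{-3})$. We put
\begin{equation}\label{eq:c}
 c(s)=3^{1+s/2}\,\frac{\zeta(s)L(s,\chi_{-3})}{\zeta(2s)},\qquad\text{so that}\qquad
 c(2)=\frac{135}{\pi^2}L(2,\chi_{-3})=\frac{45}{\pi^2\kappa}.
\end{equation}

\begin{prop}\label{prop:lattice}
Let $Q$ be a positive definite integral binary form of discriminant $D$. Let $3/2\le s\le2$, $T\ge1$ and $X\ge T|D|^{1/2}$. Then
\[
 \sum_{N\le X}\frac{r_Q(N)}{N^s}\ge\bigl(c(s)-6\pi T^{-1/2}\bigr)|D|^{-s/2}.
\]
\end{prop}

\begin{proof}
We have $\sum_{\lambda\neq0}Q(\lambda)^{-s}=2\zeta(2s)\sum_{N\ge1}r_Q(N)N^{-s}$. By Theorem \ref{thm:rankin}, the sum over all $N$ is at least $c(s)|D|^{-s/2}$. It remains to bound the tail.

Let $k(t)=\sum_{N\le t}r_Q(N)$, and suppose first that $k(t)\ge2$. Order the $2k(t)$ primitive vectors in the ellipse $Q\le t$ by their argument. Two consecutive vectors and the origin span a triangle of area at least $1/2$. These triangles lie in the ellipse and have disjoint interiors. The ellipse has area $2\pi t|D|^{-1/2}$, so
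\[
 k(t)\le2\pi t|D|^{-1/2}.
\]
For $t\ge|D|^{1/2}$ this is also true when $k(t)\le1$. Partial summation now gives
\[
 \sum_{N>X}\frac{r_Q(N)}{N^s}\le s\int_X^\infty\frac{k(t)}{t^{s+1}}\,dt
 \le\frac{2\pi s}{s-1}X^{1-s}|D|^{-1/2}\le6\pi T^{-1/2}|D|^{-s/2}.\qedhere
\]
\end{proof}

We also need to know that new primes are not too small. This follows from the theorems of Deuring \cite[Chapter 13, Theorems 12--14]{Lang}, which we recall. The reduction of a singular modulus of discriminant $D$ at a place above $p$ is ordinary if and only if $p$ splits in $\Q(\sqrt D)$. In that case its endomorphism ring has discriminant $D/p^{2k}$, where $p^k$ is the exact power of $p$ dividing the conductor. If moreover $k=0$, then distinct roots of $H_D$ have distinct reductions. Finally, any elliptic curve over $\bar\F_p$ can be lifted to characteristic zero together with any one of its endomorphisms.

\begin{lem}\label{lem:first}
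Let $x\in\{a,b\}$ be integral at $\p$. Then $\p$ divides $H_D(x)$ for some $D$, and the discriminant $D$ of least absolute value with this property satisfies $|D|\le4\Nm\p$. Moreover, the following holds for this $D$.
\begin{itemize}
\item[(i)] If $x$ is ordinary at $\p$, then $p\nmid D$, and $\p\mid H_{D'}(x)$ implies $D'=Dp^{2k}$ with $k\ge0$.
\item[(ii)] If $x$ is supersingular at $\p$ and $p>7$, then $p\nmid D$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\bar E$ be a curve over the residue field whose $j$-invariant is $x\bmod\p$. Endomorphisms are taken over $\bar\F_p$.

If $\bar E$ is ordinary, then $\End\bar E$ is a quadratic order. Its discriminant $D_1$ divides $t^2-4\Nm\p<0$, where the trace $t$ of Frobenius is prime to $p$. So $p\nmid D_1$ and $|D_1|\le4\Nm\p$. Lifting a generator of $\End\bar E$ shows that $\p\mid H_{D_1}(x)$. If $\p\mid H_{D'}(x)$, then $D'=D_1p^{2k}$ by Deuring's reduction theorem. Hence $D=D_1$.

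If $\bar E$ is supersingular, consider the lattice $\{2\phi-\tr\phi:\phi\in\End\bar E\}$ with the degree as its quadratic form. It has rank $3$ and Gram determinant $4p^2$ \cite[\S12]{Gro}. By Hermite's bound it contains a non-zero vector of degree at most $2^{1/3}(4p^2)^{1/3}=2p^{2/3}$, as observed in \cite{Elk87}. This degree is the absolute value of the discriminant of $\Z[\phi]$. Lifting $\phi$ gives $|D|\le2p^{2/3}$. This is at most $4\Nm\p$, and it is less than $p$ when $p>7$.
\end{proof}

\section{Comparing with the height}

If $\p$ is new for $D$, then $D$ is the discriminant of least absolute value with $\p\mid\g_D$. So a prime is new for at most one discriminant, which we then denote by $D_\p$. Let $\mathcal P$ be the set of those primes for which $D_\p$ exists, $D_\p<-4$ and $p\nmid D_\p$. By Lemma \ref{lem:first}, only finitely many new primes lie outside $\mathcal P$.

For each $\p\in\mathcal P$ we extend $\ord_\p$ to a valuation $v$ of $\bar\Q$. We choose roots $z$ and $z'$ of $H_{D_\p}$ that maximize $v(a-z)$ and $v(b-z')$. Let $Q_\p$ be the degree form on $\Hom(E_z,E_{z'})$, and put
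\[
 m_\p=\min\{v(a-z),v(b-z')\}>0.
\]
Since $p\nmid D_\p$, the ring class field of discriminant $D_\p$ is unramified over $\Q$ at $p$. Thus $m_\p$ is a positive integer. If $\p$ is ordinary, then the roots of $H_{D_\p}$ have distinct reductions, and so $m_\p=\ord_\p\g_{D_\p}$. We define
\[
 w(D)=\sum_{\p\in\mathcal P,\ D_\p=D}m_\p\log\Nm\p.
\]

\begin{lem}\label{lem:exceptional}
There is a set $\mathcal E$ of discriminants, with $O(Y^{1/2}\log Y)$ elements of absolute value at most $Y$, such that the following holds for all $D\notin\mathcal E$.
\begin{itemize}
\item[(i)] We have $\log\Nm\g_D^{\rm ord}\le w(D)$.
\item[(ii)] If $\g_D$ has a prime factor that is ordinary or new, then $w(D)\ge\log(|D|/4)$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $|D|\le Y$ and that $\g_D$ has an ordinary prime factor $\p$ which is not new. By Lemma \ref{lem:first}(i) we have $D=D_1p^{2k}$, where $k\ge1$ and $D_1$ depends only on $\p$. There are at most $nY^{1/2}$ choices for $\p$ and $O(\log Y)$ choices for $k$. Let $\mathcal E$ consist of all such $D$, together with the finitely many $D_\p$ with $\p\notin\mathcal P$.

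If $D\notin\mathcal E$, then every ordinary or new prime factor $\p$ of $\g_D$ lies in $\mathcal P$ and has $D_\p=D$. This gives (i). It also gives (ii), because $\Nm\p\ge|D_\p|/4$ by Lemma \ref{lem:first}.
\end{proof}

We now bound $w$ on average. Cohen \cite{Coh} proved that the logarithm of the largest absolute value of a coefficient of $\Phi_N$ is
\[
 6\psi(N)\Bigl(\log N-2\sum_{\ell\mid N}\frac{\log\ell}{\ell}+O(1)\Bigr),
\]
where $\ell$ runs over primes. As $\Phi_N$ has at most $(\psi(N)+1)^2$ terms, there is a constant $c_1=c_1(a,b)>0$ with
\begin{equation}\label{eq:height}
 h(\Phi_N(a,b))\le\psi(N)(6\log N+c_1)\qquad(N\ge1).
\end{equation}
We will also use the elementary asymptotic formula
\begin{equation}\label{eq:psi}
 \sum_{N\le X}\psi(N)\sim\frac{\zeta(2)}{2\zeta(4)}X^2=\frac{15}{2\pi^2}X^2.
\end{equation}

\begin{prop}\label{prop:key}
For every $\varepsilon>0$ there is an $\eta\in(0,1/4]$ such that, for all large $Y$,
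\[
 \sum_{|D|\le Y}w(D)|D|^{\eta-1}\le(\kappa n+\varepsilon)\frac{Y^\eta}{2\eta}\log Y.
\]
\end{prop}

\begin{proof}
We apply \eqref{eq:product} to the non-zero number $\Phi_N(a,b)$. Together with Lemma \ref{lem:mult} and \eqref{eq:height}, this gives
\begin{equation}\label{eq:compare}
 \sum_{\p\in\mathcal P}r_{Q_\p}(N)\,m_\p\log\Nm\p\le n\,\psi(N)(6\log N+c_1).
\end{equation}
Fix $T\ge1$ and $\eta\in(0,1/4]$, and put $s=2-2\eta$ and $X=TY^{1/2}$. We multiply \eqref{eq:compare} by $N^{-s}$ and sum over $N\le X$.

On the left we keep only the primes with $|D_\p|\le Y$. Proposition \ref{prop:lattice} applies to each of them, and $-s/2=\eta-1$. So the left side is at least
\[
 \bigl(c(2-2\eta)-6\pi T^{-1/2}\bigr)\sum_{|D|\le Y}w(D)|D|^{\eta-1}.
\]
On the right, \eqref{eq:psi} and partial summation give
\[
 \sum_{N\le X}\frac{\psi(N)}{N^s}\sim\frac{15}{\pi^2}\cdot\frac{X^{2\eta}}{2\eta}.
\]
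Since $6\log X+c_1\sim3\log Y$, the right side is at most
\[
 (1+o(1))\,\frac{45n}{\pi^2}\,T^{2\eta}\,\frac{Y^\eta}{2\eta}\log Y.
\]
Finally, we choose first $T$ large and then $\eta$ small. By \eqref{eq:c} and the continuity of $c(s)$, we can arrange that $c(2-2\eta)>6\pi T^{-1/2}$ and
\[
 \frac{45n\,T^{2\eta}}{\pi^2\bigl(c(2-2\eta)-6\pi T^{-1/2}\bigr)}<\kappa n+\varepsilon.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:density}
For $A>0$ let
\[
 \mathcal B_A=\mathcal E\cup\{D:w(D)\ge A\log|D|-\log4\}.
\]
Then $\mathcal B_A$ has upper logarithmic density at most $\kappa n/A$. If $\kappa n<A$, then its complement has positive lower natural density.
\end{cor}

\begin{proof}
Let $\theta>\kappa n/A$. Choose $\varepsilon>0$ with $\kappa n+\varepsilon<A\theta$, and take $\eta$ from Proposition \ref{prop:key}. Put
\[
 B(Y)=\sum_{D\in\mathcal B_A,\ |D|\le Y}|D|^{\eta-1}.
\]
The set $\mathcal E$ contributes $O(1)$ because $\eta\le1/4$. The discriminants with $|D|\le Y/\log Y$ contribute $o(Y^\eta)$. All the remaining ones satisfy $w(D)\ge(A-o(1))\log Y$. Hence, for all large $Y$,
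\begin{equation}\label{eq:B}
 B(Y)\le\theta\,\frac{Y^\eta}{2\eta}.
\end{equation}
Partial summation gives
\[
 \sum_{D\in\mathcal B_A,\ |D|\le Y}\frac1{|D|}=\frac{B(Y)}{Y^{\eta}}+\eta\int_1^Y\frac{B(t)}{t^{1+\eta}}\,dt\le\frac\theta2\log Y+O(1).
\]
As $\theta>\kappa n/A$ was arbitrary, this proves the first claim.

If $\kappa n<A$, we can take $\theta<1$. Let $M$ be the number of $D\notin\mathcal B_A$ with $|D|\le Y$. The sum of $|D|^{\eta-1}$ over all discriminants with $|D|\le Y$ is asymptotic to $Y^\eta/(2\eta)$. So \eqref{eq:B} implies
\[
 (1-\theta-o(1))\frac{Y^\eta}{2\eta}\le\sum_{D\notin\mathcal B_A,\ |D|\le Y}|D|^{\eta-1}\le\sum_{k=1}^Mk^{\eta-1}\le\frac{M^\eta}{\eta}.
\]
Therefore $M\gg Y$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:poly}]
If $\g_D$ has an ordinary or a new prime factor, then $D\in\mathcal B_1$ by Lemma \ref{lem:exceptional}(ii). We have $L(2,\chi_{-3})>1-1/4$, so $\kappa<4/9$ and $\kappa n<1$ for $n\le2$. Theorem \ref{thm:main} now follows from Corollary \ref{cor:density} with $A=1$.

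If $\Nm\g_D^{\rm ord}\ge|D|^A$, then $D\in\mathcal B_A$ by Lemma \ref{lem:exceptional}(i). So Theorem \ref{thm:poly} follows from the same corollary.
\end{proof}

\section{Supersingular primes}

From now on $K=\Q$ and $Y\ge7$. Let $\mathcal Z$ be the set of singular moduli whose discriminant $D$ is fundamental and satisfies $4<|D|\le Y$. For each prime $p$ we fix a valuation $v$ of $\bar\Q$ with $v(p)=1$.

Many elements of $\mathcal Z$ can have the same supersingular reduction, so we need to count those in a given $p$-adic disc. We do this with a commutator argument in the spirit of Kaneko \cite{Kan}. We also use the following formula of Gross and Zagier \cite[Proposition 2.3]{GZ}. Let $W$ be a complete discrete valuation ring of characteristic $0$, with uniformizer $\varpi$ and algebraically closed residue field of characteristic $p$. Then any two elliptic curves $E,E'$ over $W$ satisfy
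\begin{equation}\label{eq:GZ}
 \ord_\varpi\bigl(j(E)-j(E')\bigr)=\frac12\sum_{m\ge1}\#\Isom_{W/\varpi^m}(E,E').
\end{equation}

\begin{lem}\label{lem:disc}
Let $x\in\{a,b\}$ be integral and supersingular at $p$. For $t>0$ let $R(t)$ be the number of $z\in\mathcal Z$ with $v(x-z)\ge t$, and put $q=p^{\lceil t/12\rceil}$. If $R(t)\ge2$, then
\[
 R(t)\ll\frac{Y^{3/2}}q+\frac Y{q^{1/2}}
\]
with an absolute implied constant.
\end{lem}

\begin{proof}
Let $W$ be the valuation ring of a finite extension of the completed maximal unramified extension of $\Q_p$, taken compatibly with $v$. We choose it so large that $x$ and all $z\in\mathcal Z$ are the invariants of elliptic curves $E$ and $E_z$ over $W$, and that all geometric homomorphisms between their generic fibres are defined over $W$. For each discriminant $D$ that occurs we fix a square root $\sqrt D\in W$. Let $e$ be the ramification index of $W$, and put $m=\lceil et/12\rceil$. The ring $W/\varpi^m$ has characteristic $p^{\lceil m/e\rceil}=q$.

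Let $\bar E$ be the special fibre of $E$. By rigidity, $\mathcal O=\End_{W/\varpi^m}(E)$ is a subring of the definite quaternion order $\End\bar E$. The action on the Lie algebra is a ring homomorphism
\[
 \chi\colon\mathcal O\to W/\varpi^m,\qquad\text{with}\quad\Z\cap\ker\chi=q\Z.
\]
Let $\Lambda\subset\mathcal O$ be the lattice of elements of trace zero, with the Euclidean norm $|u|=(\deg u)^{1/2}$. Its rank is at most $3$.

We first bound the successive minima of $\Lambda$ from below. Let $u_1,u_2\in\Lambda$ be linearly independent, and put $y=u_1u_2-u_2u_1$. As a pure quaternion, $y$ is twice the vector product of $u_1$ and $u_2$. In particular $y\ne0$. We have $\chi(y)=0$ because $W/\varpi^m$ is commutative. So the positive integer $|y|^2=-y^2$ is divisible by $q$. If $u_3\in\Lambda$ is independent of $u_1$ and $u_2$, then $yu_3+u_3y=-2\langle y,u_3\rangle$ is a non-zero integer in $\ker\chi$. It follows that
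\begin{equation}\label{eq:minima}
 |u_1||u_2|\ge\tfrac12q^{1/2}\qquad\text{and}\qquad|u_1||u_2||u_3|\ge\tfrac14q.
\end{equation}

Next we attach a vector of $\Lambda$ to each $z$ counted by $R(t)$. Each set of isomorphisms in \eqref{eq:GZ} has at most $24$ elements, and the non-empty ones form an initial segment. So $E_z$ and $E$ are isomorphic over $W/\varpi^m$, and we fix an isomorphism. Let $D$ be the discriminant of $z$. The endomorphism of $E_z$ that acts as $\sqrt D$ on the Lie algebra gives an element $u_z\in\Lambda$ with
\[
 |u_z|^2=|D|\le Y\qquad\text{and}\qquad\chi(u_z)=\sqrt D\bmod\varpi^m.
\]

We claim that $z\mapsto u_z$ is injective. Suppose $u_z=u_{z'}$. Then $z$ and $z'$ have the same discriminant $D$. Every homomorphism $E_z\to E_{z'}$ commutes with the two normalized actions of $\sqrt D$. Hence reduction embeds $\Hom(E_z,E_{z'})$ in the centralizer of $u_z$ in $\End\bar E$, and this embedding preserves degrees. The centralizer is contained in the maximal order of $\Q(u_z)$. Since $D$ is fundamental, the norm form of this maximal order has discriminant $D$, just as the degree form on $\Hom(E_z,E_{z'})$ does. So the image is the whole maximal order. It contains an element of degree $1$, and therefore $z=z'$.

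Suppose that two of the vectors $u_z$ are linearly independent. Then the successive minima $\lambda_i$ of $\Lambda$ satisfy $\lambda_1\le\lambda_2\le Y^{1/2}$. We put $\lambda_3=\infty$ if $\Lambda$ has rank $2$. The usual bound for lattice points in a ball and \eqref{eq:minima} give
\[
 R(t)\ll\prod_{i=1}^3\Bigl(1+\frac{Y^{1/2}}{\lambda_i}\Bigr)\ll\frac Y{\lambda_1\lambda_2}+\frac{Y^{3/2}}{\lambda_1\lambda_2\lambda_3}\ll\frac Y{q^{1/2}}+\frac{Y^{3/2}}q.
\]

Otherwise all the $u_z$ are proportional. They then belong to a single fundamental discriminant $D$ and have the same length. So $R(t)=2$, and the two vectors are opposite. Applying $\chi$ to their sum gives $2\sqrt D\equiv0\pmod{\varpi^m}$. Thus $q$ divides $4D$, and $Y/q^{1/2}\ge Y^{1/2}/2\ge1$. The bound holds in this case too.
\end{proof}

For $x\in\{a,b\}$ integral at $p$, let $z_x\in\mathcal Z$ maximize $v(x-z_x)$, and put
\[
 \rho_p(x)=\sum_{z\in\mathcal Z\setminus\{z_x\}}v(x-z).
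\]

\begin{cor}\label{cor:rho}
If $x$ is ordinary at $p$, then $\rho_p(x)=0$. If $x$ is supersingular at $p$, then
\[
 \rho_p(x)\ll\frac{Y^{3/2}}p+\frac Y{p^{1/2}}
\]
with an absolute implied constant.
\end{cor}

\begin{proof}
In the ordinary case, Deuring's theorem shows that at most one element of $\mathcal Z$ has the same reduction as $x$. In the supersingular case we write
\[
 \rho_p(x)=\int_0^\infty\max\{0,R(t)-1\}\,dt
\]
and apply Lemma \ref{lem:disc}. The claim follows from $\int_0^\infty p^{-\sigma\lceil t/12\rceil}\,dt=12/(p^\sigma-1)$ with $\sigma=1$ and $\sigma=1/2$.
\end{proof}

The closest singular moduli $z_a$ and $z_b$ are not covered by this corollary. We handle them with the modular polynomials, which also limit the number of primes involved.

\begin{proof}[Proof of Theorem \ref{thm:average}]
We may omit $D=-3$ and $D=-4$. In this proof $D$ runs over the other fundamental discriminants with $|D|\le Y$. Let $\mathcal Q$ be the set of primes $p\notin S$ that divide one of the ideals $\g_D$. Put
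\[
 P=\prod_{N\le Y^{1/2}}\Phi_N(a,b)\in\Q^\times.
\]
By \eqref{eq:height} and \eqref{eq:psi} we have $h(P)\ll Y\log Y$.

Let $p\in\mathcal Q$, so that $a$ and $b$ are integral at $p$. A positive definite binary form of discriminant $D$ takes a value at most $(|D|/3)^{1/2}$ at a primitive vector. So Lemma \ref{lem:mult} gives
\begin{equation}\label{eq:P}
 \min\{v(a-z),v(b-z')\}\le\ord_pP
\end{equation}
whenever $z,z'\in\mathcal Z$ have the same discriminant. In particular $\ord_pP\ge1$, and \eqref{eq:product} yields
\begin{equation}\label{eq:Q}
 \sum_{p\in\mathcal Q}\log p\le\sum_{p\in\mathcal Q}\ord_p(P)\log p\ll Y\log Y.
\end{equation}

Write $\ord_pH_D(a)=\alpha_D+\alpha'_D$. Here $\alpha_D=v(a-z_a)$ if $z_a$ has discriminant $D$, and $\alpha_D=0$ otherwise. Write $\ord_pH_D(b)=\beta_D+\beta'_D$ in the same way. All four terms are non-negative, so
\[
 \ord_p\g_D\le\min\{\alpha_D,\beta_D\}+\alpha'_D+\beta'_D.
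\]
The minimum is non-zero for at most one $D$, and then it is bounded by \eqref{eq:P}. Summing over $D$ we find
\[
 \sum_D\ord_p\g_D\le\ord_pP+\rho_p(a)+\rho_p(b).
\]
Let $\mathcal Q'\subset\mathcal Q$ be the subset of supersingular primes. By Corollary \ref{cor:rho} and \eqref{eq:Q}, there is an absolute constant $C$ with
\begin{equation}\label{eq:final}
 \sum_D\log G_{D,S}\le CY^{3/2}\sum_{p\in\mathcal Q'}\frac{\log p}p+CY\sum_{p\in\mathcal Q'}\frac{\log p}{p^{1/2}}+O(Y\log Y).
\end{equation}

By a theorem of Elkies and Murty \cite{Elk91}, an elliptic curve over $\Q$ without complex multiplication has $O(X^{3/4})$ supersingular primes up to $X$. Hence $\Sigma_S$ is finite, and it bounds the first sum on the right of \eqref{eq:final}. We split the second sum at $Y^{3/2}$. By the same theorem and partial summation, the primes $p\le Y^{3/2}$ contribute $O(Y^{3/8}\log Y)$. By \eqref{eq:Q}, the larger primes contribute $O(Y^{1/4}\log Y)$. Inserting these bounds in \eqref{eq:final} completes the proof.
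\end{proof}

\end{document}
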